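\documentclass[a4paper,twocolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage{amsmath,amssymb,bm}
\usepackage{physics}
\usepackage{float}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\begin{document}
\title{Precision Limits and Optimal Protocols for Calibrating Qubit Crosstalk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static $ZZ$ crosstalk is usually calibrated with Ramsey experiments that excite one neighbor at a time. We determine how precisely it can be calibrated by any sequence of $N$ prepare--wait--measure shots, allowing entangled inputs, ancillas, entangled measurements and classical feedback. For a qubit with $d$ neighbors and dephasing rate $\gamma$, we solve this problem exactly. The smallest mean variance of the $d$ couplings is $4e^2\gamma^2/(\eta_dN)$, where the explicit factor $\eta_d$ equals $1+O(d^{-2})$. We then reach the variance $4e^2\gamma^2/N$ for all couplings of a processor at once. This takes only single-qubit gates on bipartite graphs, and one additional controlled-phase gate per edge on any other graph. With the same single-qubit readout, the couplings require two times fewer shots than in the protocol of Shnaiderov et al.\ on chains and heavy-hex lattices, and three times fewer on the square lattice, where no protocol can gain more than a further factor of $1.12$. We also find the optimal Ramsey tilings of an arbitrary graph.
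\end{abstract}

\maketitle

\section{Introduction}

The parameters of a quantum processor drift, and part of its running time must be spent measuring them again. For idle qubits, the relevant quantities are the detunings, the dephasing rates, and the static $ZZ$ couplings that make the frequency of a qubit depend on the state of its neighbors \cite{mundada}. A well-connected device has more couplings than qubits, so that crosstalk can dominate the cost of calibration.

Shnaiderov et al.\ \cite{source} treated this cost as a problem of experimental design. Among the strategies they compared, the best one measures two quadratures at a single time $t\approx1/\gamma$. They extended it to chains and heavy-hex lattices with four experiments, in which each measured qubit has at most one excited neighbor, and left the tiling of general graphs open. More recently, Brown and Lidar organized whole-chip Ramsey spectroscopy by graph coloring \cite{graphspec}, and Deng derived Cram\'er--Rao bounds for a fixed Ramsey--Walsh acquisition scheme \cite{deng}. Algorithms for learning general Lindbladians achieve nearly optimal scaling, but do not aim at optimal constants \cite{arad,chen}. To our knowledge, the best precision with which several couplings of a dephasing qubit can be measured together has not been determined.

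In this work, we find this precision and construct protocols that approach it on every graph. For a qubit with $d$ neighbors, any protocol with $N$ shots obeys
\begin{align}
\frac1d\sum_{j=1}^d{\rm Var}[\hat J_{0j}]\ \ge\ \frac{4e^2\gamma^2}{\eta_dN},
\label{eq:main}
\end{align}
where $\eta_d$ is given in Eq.~(\ref{eq:eta}) and satisfies
\begin{align}
\eta_d\le1+\min\Big\{\frac1d,\ \frac{8}{d(d+1)}\Big\}.
\label{eq:etabound}
\end{align}
Equation~(\ref{eq:main}) is attained when the graph consists of this qubit and its neighbors, so $\eta_d$ cannot be improved. Conversely, we obtain ${\rm Var}[\hat J_{ij}]=4e^2\gamma^2/N$ on all edges of any graph simultaneously. The cost per coupling is therefore independent of the connectivity, whereas it grows linearly with $d$ when neighbors are excited one at a time.

We first rewrite the optimization over states and measurements as a problem about ensembles of pure states. We apply it to one qubit, where the rule of Ref.~\cite{source} turns out to be within $1.2\%$ of the optimum, then to two qubits, and finally to arbitrary graphs. All results are analytical.

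\section{Multi-qubit model}

We use the model of Ref.~\cite{source} on a graph $G$ with $n$ qubits and edges $\langle ij\rangle$,
\begin{align}
H=\sum_i\frac{\omega_i}{2}(1-Z_i)+\sum_{\langle ij\rangle}\frac{J_{ij}}{4}(1-Z_i)(1-Z_j),
\end{align}
with Markovian dephasing described by the Lindblad operators $\sqrt{\gamma_i/2}\,Z_i$. Up to a constant,
\begin{align}
H=-\frac12\sum_i\Omega_iZ_i+\frac14\sum_{\langle ij\rangle}J_{ij}Z_iZ_j ,
\end{align}
where $\Omega_i=\omega_i+\frac12\sum_jJ_{ij}$ is the frequency of qubit $i$ averaged over the states of its neighbors. We take $\bm\theta=(\Omega_i,\gamma_i,J_{ij})$ as parameters. The variance of an estimate of $J_{ij}$ does not depend on this choice.

In the computational basis, a delay $t>0$ multiplies each matrix element $\rho_{zz'}$ by $C_{zz'}$, where
\begin{align}
C=UC_0U^\dagger,\qquad C_0=\bigotimes_i(1+v_iX_i),
\end{align}
$U=e^{-iHt}$, and $v_i=e^{-\gamma_it}$. In particular, the input $\ket{+}^{\otimes n}$ evolves to $C/2^n$.

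A \emph{shot} consists of preparing any state of the qubits and of noiseless ancillas, waiting for a time $t$, and performing any joint measurement. A \emph{protocol} is a sequence of $N$ shots, each of which may be chosen using the earlier outcomes. No quantum state is kept between shots. As in Ref.~\cite{source}, the budget is the number of shots, and the design may use reference values of $\bm\theta$ from a previous calibration.

Our bounds also cover instantaneous $\pi$ pulses during the delay, as used in echo-based measurements of crosstalk \cite{takita}. In the toggling frame, such pulses leave the Markovian dephasing unchanged and multiply each $\Omega_i$ and $J_{ij}$ by a known number in $[-1,1]$, which cannot increase the bounds on the information derived below.

\section{Methods: Cram\'er--Rao bound for arbitrary measurements}

A shot with outcome probabilities $p_\ell$ has Fisher information $\mathcal I_{ab}=\sum_\ell\partial_ap_\ell\,\partial_bp_\ell/p_\ell$. We abbreviate $\mathcal I_a=\mathcal I_{aa}$. The information of a protocol is the expected sum of the conditional informations of its shots, so a bound valid for every shot also covers adaptive protocols. For a locally unbiased estimator,
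\begin{align}
{\rm Var}[\hat\theta_a]\ge1/\mathcal I_a .
\label{eq:crb}
\end{align}
If row $a$ of $\mathcal I$ has no off-diagonal entries, equality is reached by a locally unbiased estimator even when the other parameters are unknown. This is the sense in which we call a variance attained.

We now show that each shot defines an ensemble of $n$-qubit unit vectors $\{p_\ell,\ket{\chi_\ell}\}$ with two properties. First,
\begin{align}
\mathcal I_{ab}=\mathbb E\big[\langle\Lambda_a\rangle\langle\Lambda_b\rangle\big],
\label{eq:ensemble}
\end{align}
where $\langle\cdot\rangle$ is the expectation value in $\chi_\ell$, $\mathbb E$ is the average over $\ell$, and
\begin{align}
\Lambda_{\Omega_i}&=-\frac{tv_i}{\sqrt{1-v_i^2}}\,Y_i,\nonumber\\
\Lambda_{\gamma_i}&=-\frac{tv_i}{1-v_i^2}\,(X_i-v_i),\label{eq:scores}\\
\Lambda_{J_{ij}}&=\frac{t\,(v_iY_iZ_j+v_jZ_iY_j)}{2\sqrt{(1-v_i^2)(1-v_j^2)}}.\nonumber
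\end{align}
Second, for every state $\ket x$ of the $X$ basis, with $x_i=\pm1$,
\begin{align}
\mathbb E\,|\langle x|\chi\rangle|^2=\prod_i\frac{1+v_ix_i}{2}.
\label{eq:marginal}
\end{align}

To derive these relations, we purify the input and refine the measurement into rank-one elements $\ket{\phi_\ell}\!\bra{\phi_\ell}$. Neither step decreases $\mathcal I$. We write the input as $\sum_z\ket z\ket{\psi_z}$ and define $V\ket z=\ket z\ket{\psi_z}$. The output is then $VCV^\dagger$, and $\Pi=V^\dagger V$ is diagonal in the computational basis, with unit trace. At the true parameters, we set
\begin{align}
\sqrt{p_\ell}\,\ket{\chi_\ell}=C_0^{1/2}U^\dagger V^\dagger\ket{\phi_\ell}.
\label{eq:chi}
\end{align}
Differentiating $p_\ell=\bra{\phi_\ell}VCV^\dagger\ket{\phi_\ell}$ gives $\partial_ap_\ell=p_\ell\langle\Lambda_a\rangle$, with
\begin{align}
\Lambda_a=C_0^{-1/2}\,U^\dagger(\partial_aC)U\,C_0^{-1/2}.
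\end{align}
This proves Eq.~(\ref{eq:ensemble}). For a Hamiltonian parameter, $U^\dagger(\partial_aC)U=-it[\partial_aH,C_0]$. Equation~(\ref{eq:scores}) then follows from $[Z,1+vX]=2ivY$, $\{Z,1+vX\}=2Z$, and the anticommutation of $X$ with $Y$ and $Z$. Finally, completeness of the measurement gives $\mathbb E\ket\chi\!\bra\chi=C_0^{1/2}\Pi C_0^{1/2}$. Since $C_0$ is diagonal in the $X$ basis and $\bra x\Pi\ket x=2^{-n}$, we obtain Eq.~(\ref{eq:marginal}).

The construction can be reversed. Take any ensemble obeying Eq.~(\ref{eq:marginal}), and enlarge it by applying each $X_i$ independently with probability $1/2$. Its average becomes $\rho_0=C_0/2^n$, so the operators
\begin{align}
p_\ell\,U\rho_0^{-1/2}\ket{\chi_\ell}\!\bra{\chi_\ell}\rho_0^{-1/2}U^\dagger
\label{eq:povm}
\end{align}
form a measurement. For the input $\ket+^{\otimes n}$, this measurement reproduces the enlarged ensemble. The flips change the sign of $\Lambda_{\Omega_i}$ when qubit $i$ is flipped, change the sign of $\Lambda_{J_{ij}}$ when exactly one of $i,j$ is flipped, and leave $\Lambda_{\gamma_i}$ invariant. Hence they preserve all $\mathcal I_a$ and remove every off-diagonal entry that involves a frequency or a coupling. It follows that entangled inputs and ancillas never help to increase the $\mathcal I_a$. Only the measurement has to be optimized.

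The correspondence between measurements and ensembles is standard \cite{hjw}, and a map similar to $V$ is used in Ref.~\cite{ratini} to eliminate ancillas in the estimation of a single dephasing parameter. Our analysis differs from bounds based on the quantum Fisher information \cite{braunstein,albarelli} in that it retains the incompatibility between the measurements that are optimal for different couplings. This incompatibility is the origin of the dependence on $d$ in Eq.~(\ref{eq:main}).

\section{Optimal measurement times}

For a single qubit, Eq.~(\ref{eq:marginal}) states that $\mathbb E\langle X\rangle=v$. Together with $\langle X\rangle^2+\langle Y\rangle^2\le1$, this implies $\mathbb E[\langle Y\rangle^2+(\langle X\rangle-v)^2]\le1-v^2$, that is,
\begin{align}
\mathcal I_\omega+(1-v^2)\,\mathcal I_\gamma\le t^2v^2 .
\end{align}
This is the known trade-off between phase and dephasing \cite{gill,vidrighin,yung}. Maximizing each denominator over $t$, we find that every shot obeys
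\begin{align}
\frac{\mathcal I_\omega}{f}+\frac{\mathcal I_\gamma}{g}\le1,
\label{eq:single}
\end{align}
where
\begin{align}
f=\frac1{e^2\gamma^2},\quad g=\frac1{\gamma^2}\max_\tau\frac{\tau^2}{e^{2\tau}-1}\approx\frac{0.1619}{\gamma^2}.
\end{align}
A \emph{frequency shot} measures the quadrature perpendicular to the Bloch vector at $t=1/\gamma$ and yields $\mathcal I={\rm diag}(f,0)$. A \emph{decay shot} measures the parallel quadrature at $t\approx0.797/\gamma$ and yields $\mathcal I={\rm diag}(0,g)$. Mixtures of the two saturate Eq.~(\ref{eq:single}). The optimum over all protocols is thus
\begin{align}
{\rm Var}[\hat\omega]+{\rm Var}[\hat\gamma]=\frac{(f^{-1/2}+g^{-1/2})^2}{N}\approx\frac{27.08\,\gamma^2}{N}.
\end{align}

For comparison, measuring $X$ and $Y$ with $N/2$ shots each gives two orthogonal rank-one contributions to $\mathcal I$, and ${\rm Tr}\,\mathcal I^{-1}=(4-2v^2)/(Nt^2v^2)$. The minimum is about $27.39\,\gamma^2/N$. The single-qubit rule of Ref.~\cite{source} is therefore within $1.2\%$ of the optimum, and any substantial gain must come from the treatment of crosstalk.

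\section{Two-qubit results}

We next consider one coupling between two qubits with equal dephasing rates. Let $q=(1+v)/2$, $\bar q=1-q$, and $\sigma=\ket+\!\bra-=(Z-iY)/2$. Because $\langle Y_iZ_j+Z_iY_j\rangle=-4\,{\rm Im}\langle\sigma_i\sigma_j\rangle$, Eq.~(\ref{eq:ensemble}) becomes
\begin{align}
\mathcal I_{J_{ij}}=\frac{t^2v^2}{4q^2\bar q^2}\ \mathbb E\big({\rm Im}\langle\sigma_i\sigma_j\rangle\big)^2 .
\label{eq:IJ}
\end{align}

\medskip\noindent\textbf{Result 1.} \emph{On any graph, at the point where all couplings vanish, every protocol with separable inputs and separable measurements has ${\rm Var}[\hat J_{ij}]\ge4e^2\gamma^2/N$.}\medskip

To prove this, we reveal which pure product state was prepared and refine the measurement into product elements. As $U$ is a product, Eq.~(\ref{eq:chi}) shows that each $\chi_\ell$ is a product state. Let $P_i=\ket+\!\bra+_i$ and $D_i=\bar q^2P_i+q^2(1-P_i)$. With $\alpha=\langle P_i\rangle$, we have
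\begin{align}
|\langle\sigma_i\rangle|^2\le\alpha(1-\alpha)=\langle D_i\rangle-(\alpha-q)^2 .
\end{align}
Hence $|\langle\sigma_i\sigma_j\rangle|^2\le\langle D_iD_j\rangle$. The operator $D_iD_j$ is diagonal in the $X$ basis, so Eq.~(\ref{eq:marginal}) fixes its average to $(q\bar q)^2$. Each shot therefore gives $\mathcal I_{J_{ij}}\le t^2v^2/4\le1/(4e^2\gamma^2)$, and Result~1 follows from Eq.~(\ref{eq:crb}).

An entangled measurement does better. For the input $\ket+^{\otimes n}$, in the frame where $U$ is undone, the symmetric logarithmic derivative is
\begin{align}
L_{ij}=\frac{tv}{2(1+v^2)}(Y_iZ_j+Z_iY_j),
\label{eq:sld}
\end{align}
as one verifies from $\{L_{ij},\rho_0\}/2=-it[Z_iZ_j/4,\rho_0]$. Measuring in its eigenbasis yields \cite{braunstein}
\begin{align}
{\rm Tr}[\rho_0L_{ij}^2]=\frac{t^2v^2}{4}\,\frac{2}{1+v^2}.
\label{eq:qfi}
\end{align}
The question is how much of the factor $2/(1+v^2)$ survives when a qubit has several couplings.

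\section{Multi-qubit precision limit}

\noindent\textbf{Result 2.} \emph{Let qubit $0$ of any graph have neighbors $1,\dots,d$, let $\gamma$ be the smallest dephasing rate of these $d+1$ qubits, and let $v=e^{-\gamma t}$. For all values of the parameters, every shot obeys}
\begin{align}
\sum_{j=1}^d\mathcal I_{J_{0j}}\le\frac{t^2v^2}{4}\,R_d(v),
\label{eq:star}
\end{align}
\emph{where}
\begin{align}
R_d(v)&=\sum_{k=0}^{d-1}w_k\Big(\frac{q^2}{k+1}+\frac{\bar q^2}{d-k}\Big)^{-1},\label{eq:R}\\
w_k&=\binom{d-1}{k}q^k\bar q^{\,d-1-k}.\nonumber
\end{align}
\emph{On a star graph with equal rates, equality is reached by a shot in which all $\mathcal I_{J_{0j}}$ are equal and their rows of $\mathcal I$ have no off-diagonal entries.}\medskip

We first reduce the problem to a star. All terms of the evolution commute. We can thus apply the couplings $J_{0j}$ and dephasing at rate $\gamma$ on the $d+1$ qubits first. The rest of the evolution does not depend on the $J_{0j}$ and can be absorbed into the measurement. The other qubits then act as ancillas, and Eqs.~(\ref{eq:marginal}) and (\ref{eq:IJ}) apply to the star alone.

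Next, we bound the contribution of one member of the ensemble. We expand it as
\begin{align}
\ket\chi=\sum_{k=0}^d\big(\ket+_0\ket{a_k}+\ket-_0\ket{b_k}\big),
\end{align}
where $\ket{a_k}$ and $\ket{b_k}$ have exactly $k$ neighbors in the state $\ket+$. Then
\begin{align}
m_j\equiv\langle\sigma_0\sigma_j\rangle=\sum_{k=0}^{d-1}\bra{a_{k+1}}\sigma_j\ket{b_k}.
\end{align}
Set $\alpha_k=\|a_{k+1}\|^2$ and $\beta_k=\|b_k\|^2$. Each term satisfies
\begin{align}
\sum_{j=1}^d|\bra{a_{k+1}}\sigma_j\ket{b_k}|^2\le h_k\alpha_k\beta_k,
\label{eq:hardcore}
\end{align}
with $h_k=(k+1)(d-k)/d$. This inequality is equivalent to the bound of Tennie, Vedral and Schilling on the condensation of hard-core bosons \cite{tennie}, and we include a short proof in Appendix~\ref{app:hardcore}. The triangle inequality, followed by the Cauchy--Schwarz inequality with $\sum_k(\alpha_k+\beta_k)\le1$, gives
\begin{align}
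\sum_j|m_j|^2\le\Big(\sum_k\sqrt{h_k\alpha_k\beta_k}\Big)^2\le\sum_k\frac{h_k\alpha_k\beta_k}{\alpha_k+\beta_k}.
\end{align}
Terms with $\alpha_k=\beta_k=0$ are read as zero.

We now average over the ensemble. Equation~(\ref{eq:marginal}) determines the means
\begin{align}
A_k&\equiv\mathbb E\alpha_k=\binom{d}{k+1}q^{k+2}\bar q^{\,d-k-1}=\frac{d\,w_kq^2}{k+1},\nonumber\\
B_k&\equiv\mathbb E\beta_k=\binom{d}{k}q^{k}\bar q^{\,d-k+1}=\frac{d\,w_k\bar q^2}{d-k}.
\end{align}
The function $\alpha\beta/(\alpha+\beta)$ is jointly concave, so
\begin{align}
\mathbb E\sum_j|m_j|^2\le\sum_k\frac{h_kA_kB_k}{A_k+B_k}=q^2\bar q^2R_d(v).
\label{eq:average}
\end{align}
Substituting into Eq.~(\ref{eq:IJ}) proves Eq.~(\ref{eq:star}).

To reach equality, let $\ket{S_k}$ be the normalized symmetric superposition of all configurations with $k$ neighbors in $\ket+$. For $0\le k\le d-1$, take
\begin{align}
\ket{\chi_k}=\frac{\sqrt{A_k}\ket+\ket{S_{k+1}}+i\sqrt{B_k}\ket-\ket{S_k}}{\sqrt{A_k+B_k}}
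\end{align}
with probability $A_k+B_k$. Complete the ensemble with $\ket+\ket{S_0}$ and $\ket-\ket{S_d}$, with probabilities $q\bar q^{\,d}$ and $\bar qq^d$. This ensemble obeys Eq.~(\ref{eq:marginal}). Since $\bra{S_{k+1}}\sigma_j\ket{S_k}=\sqrt{h_k/d}$, the $m_j$ are purely imaginary, independent of $j$, and saturate Eq.~(\ref{eq:average}). The measurement in Eq.~(\ref{eq:povm}) realizes the ensemble and removes the off-diagonal entries, which completes the proof.

Optimizing over the delay, we define
\begin{align}
\eta_d=\frac1d\max_{\tau>0}\ \tau^2e^{2-2\tau}R_d(e^{-\tau}).
\label{eq:eta}
\end{align}
Any protocol then has $\sum_j\mathcal I_{J_{0j}}\le Nd\eta_d/(4e^2\gamma^2)$. Equation~(\ref{eq:crb}) and the inequality between arithmetic and harmonic means give Eq.~(\ref{eq:main}), with equality for the measurement just constructed. The estimate (\ref{eq:etabound}) is derived in Appendix~\ref{app:eta}. For small degrees, Eq.~(\ref{eq:eta}) evaluates to
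\begin{align}
\eta_1,\ \eta_2,\ \eta_3,\ \eta_4\approx1.78,\ 1.33,\ 1.18,\ 1.12 .
\end{align}
The advantage of entanglement is thus monogamous: it is large for an isolated pair and fades quadratically with the number of neighbors.

This effect is invisible to the quantum Fisher information. For $d=1$, we have $R_1=2/(1+v^2)$, in agreement with Eq.~(\ref{eq:qfi}). On any graph, the sign changes under the flips $X_i$ imply ${\rm Tr}[\rho_0L_{ij}L_{kl}]=0$ for distinct edges. The quantum Cram\'er--Rao bound therefore allows the gain $\eta_1$ on all edges, whatever the degree. The same identity implies that this gain is reached asymptotically if the outputs of many shots are stored and measured collectively \cite{ragy,yang}. The absence of a quantum memory between shots is hence essential to Eq.~(\ref{eq:main}).

\section{Multi-qubit protocols}

We first stay within the class of experiments used in Ref.~\cite{source}. In a \emph{tiling protocol}, each shot selects a set of probes, no two of which are adjacent. Each probe is prepared, delayed and measured separately. All other qubits are spectators in eigenstates $z_j=\pm1$ of $Z_j$. Probe $i$ then behaves as an isolated qubit of frequency
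\begin{align}
\nu_i=\Omega_i-\frac12\sum_jJ_{ij}z_j .
\label{eq:nu}
\end{align}
Let ${\rm STAB}(G)$ be the convex hull of the indicator vectors of the independent sets of $G$, and let $f_i,g_i$ be the values of $f,g$ for qubit $i$. We treat fractions of the budget as continuous.

\medskip\noindent\textbf{Result 3.} \emph{For any graph and any rates, every tiling protocol obeys}
\begin{align}
{\rm Var}[\hat\Omega_i]&\ge\frac1{Nf_i\mu_i},\qquad{\rm Var}[\hat\gamma_i]\ge\frac1{Ng_i\lambda_i},\nonumber\\
{\rm Var}[\hat J_{ij}]&\ge\frac{4}{N(f_i\mu_i+f_j\mu_j)},
\label{eq:tiling}
\end{align}
\emph{for some nonnegative vectors with $\bm\mu+\bm\lambda\in{\rm STAB}(G)$. For every such pair of vectors, a tiling protocol attains all these bounds simultaneously.}\medskip

For the lower bounds, define $\mu_i=\mathcal I_{\Omega_i}/(Nf_i)$ and $\lambda_i=\mathcal I_{\gamma_i}/(Ng_i)$ from the total information. By Eq.~(\ref{eq:single}), $\mu_i+\lambda_i$ is at most the expected fraction of shots in which $i$ is a probe. These fractions form a point of ${\rm STAB}(G)$, and this set is closed under decreasing nonnegative coordinates. Because $(\partial\nu_i/\partial J_{ij})^2=1/4$ for either state of the spectator, $\mathcal I_{J_{ij}}=(\mathcal I_{\Omega_i}+\mathcal I_{\Omega_j})/4$. Equation~(\ref{eq:tiling}) now follows from Eq.~(\ref{eq:crb}).

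For the converse, draw the probe set from a distribution with marginals $\bm\mu+\bm\lambda$. On probe $i$, perform frequency and decay shots in the ratio $\mu_i:\lambda_i$. Choose the $z_j$ independently and uniformly, and record them. Each off-diagonal entry of $\mathcal I$ is then either zero or proportional to the mean of $z_j$ or of $z_jz_k$ with $j\ne k$, which vanishes. This proves Result~3. The best tiling for any weighted sum of these variances is thus the solution of a convex program over ${\rm STAB}(G)$.

On a bipartite graph, we may take $\mu_i=1/2$ for all $i$. For equal rates this gives
\begin{align}
{\rm Var}[\hat J_{ij}]=\frac{4e^2\gamma^2}{N}
\label{eq:achieved}
\end{align}
on every edge, for all values of the couplings. By Result~1, no prepare--wait--measure protocol with separable inputs and measurements has a smaller worst-case variance. By Result~2, on a $d$-regular graph no protocol at all improves the mean variance by more than $\eta_d$.

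The random signs can be replaced by a short deterministic schedule, shown in Algorithm~\ref{alg}. It is an application of the weighing designs of Hotelling and of Plackett and Burman \cite{hotelling,plackett}. One can take $L=4$ for the chain, the honeycomb and the heavy-hex lattice, and $L=8$ for the square lattice.

\begin{algorithm}[H]
\caption{Balanced calibration of a bipartite processor}
\label{alg}
\begin{algorithmic}[1]
\STATE Use one sublattice as probes. Color the spectators so that two with a common neighbor have different colors.
\STATE Take an $L\times L$ Hadamard matrix with a constant first column. Assign a different nonconstant column to each color, defining signs $z_j^{(r)}$ for $r=1,\dots,L$.
\STATE For each $r$, prepare these signs and estimate all $\nu_i^{(r)}$ from $N/(2L)$ shots.
\STATE Set $\hat\Omega_i=\frac1L\sum_r\hat\nu_i^{(r)}$ and $\hat J_{ij}^{(i)}=-\frac2L\sum_rz_j^{(r)}\hat\nu_i^{(r)}$.
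\STATE Exchange the sublattices and repeat.
\RETURN $\hat J_{ij}=\frac12(\hat J_{ij}^{(i)}+\hat J_{ij}^{(j)})$ and $\hat\omega_i=\hat\Omega_i-\frac12\sum_j\hat J_{ij}$.
\end{algorithmic}
\end{algorithm}

The algorithm works with any Ramsey routine that estimates a frequency with variance $s^2/M$ from $M$ shots. Frequency shots have $s^2=e^2\gamma^2$. The two-quadrature rule of Ref.~\cite{source} has $s^2\approx2e^2\gamma^2$ and also returns $\gamma$. Since the columns are orthogonal, the estimates in step~4 are uncorrelated, with variances $2s^2/N$ and $8s^2/N$. For a qubit of degree $d$, we obtain
\begin{align}
{\rm Var}[\hat J_{ij}]=\frac{4s^2}{N},\qquad{\rm Var}[\hat\omega_i]=\frac{(d+2)s^2}{N}.
\label{eq:balanced}
\end{align}

We now compare this with exciting one neighbor at a time, using the same routine. On a $d$-regular graph there are $n(1+d/2)$ detunings and couplings, and one tiling reveals at most $n/2$ frequencies. At least $d+2$ tilings are therefore needed. In particular, the four experiments of Ref.~\cite{source} suffice for the chain and the heavy-hex lattice, but not for all bipartite lattices as suggested there: the honeycomb needs five and the square lattice six. Dividing the shots equally among $d+2$ experiments gives ${\rm Var}[\hat\omega_i]=(d+2)s^2/N$ and ${\rm Var}[\hat J_{ij}]=2(d+2)s^2/N$. Algorithm~\ref{alg} has the same precision for the detunings, and reduces the variance of the couplings by a factor $(d+2)/2$, see Table~\ref{tab}.

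\begin{table}[t]
\centering\small
\caption{Mean variance of the couplings on periodic lattices, in units of $s^2/N$. The first column is the schedule of Ref.~\cite{source}, extended to $d+2$ experiments where necessary. The last column is Eq.~(\ref{eq:main}), with $s^2=e^2\gamma^2$. In the heavy-hex lattice, each edge meets exactly one qubit of degree three.}
\label{tab}
\begin{tabular}{lccc}
\hline
Lattice & One at & Balanced & Lower\\
 & a time & & bound\\
\hline
Chain & 8 & 4 & 3.00\\
Heavy-hex & 8 & 4 & 3.37\\
Honeycomb & 10 & 4 & 3.37\\
Square & 12 & 4 & 3.58\\
\hline
\end{tabular}
\end{table}

Reallocating the shots does not close this gap. Minimizing ${\rm Var}[\hat J_{ij}]$ over the split between one reference and $d$ shifted experiments gives $(1+\sqrt d)^2s^2/N$. More generally, if each probe has at most one excited neighbor, then at fixed $\omega_i$ a shot is sensitive to at most $n/2$ of the $nd/2$ couplings. Their mean variance is then at least $ds^2/N$.

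Our results also fix the leading behavior of the full cost $\mathcal C$, the sum of the variances of all $\omega_i$, $\gamma_i$ and $J_{ij}$. On a $d$-regular bipartite graph with equal rates, its optimum over all protocols satisfies
\begin{align}
\frac{d}{\eta_d}\le\frac{N\,\mathcal C}{2ne^2\gamma^2}\le\big(\sqrt d+1+\sqrt{f/g}\big)^2 .
\end{align}
The lower bound is Eq.~(\ref{eq:main}) summed over the qubits. For the upper bound, divide the budget in the ratio $\sqrt d:1:\sqrt{f/g}$ among Algorithm~\ref{alg}, frequency shots with all spectators in $\ket0$, and decay shots, alternating the sublattices in each stage. The ratio of the two bounds tends to one at large $d$.

Finally, we turn to graphs that are not bipartite, where tilings can be inefficient. On a complete graph, for instance, $\sum_i\mu_i\le1$, and Result~3 forces a mean variance of at least $2ne^2\gamma^2/N$. This loss can be avoided altogether.

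\medskip\noindent\textbf{Result 4.} \emph{On any graph with equal rates, the following single experiment attains Eq.~(\ref{eq:achieved}) on all edges, together with ${\rm Var}[\hat\Omega_i]=2e^2\gamma^2/N$. Prepare $\ket+^{\otimes n}$, wait for $t=1/\gamma$, apply $U^\dagger$ evaluated at the reference parameters, and measure $(Y_i+Z_i)/\sqrt2$ on every qubit.}\medskip

The operation $U^\dagger$ consists of $Z$ rotations and one controlled-phase gate per edge. At the reference point it maps the output to $\rho_0$, so the outcomes $o_i=\pm1$ are independent and uniform. Differentiating with respect to $\Omega_i$ replaces the factor $1+vX_i$ of $\rho_0$ by $-tvY_i$. Differentiating with respect to $J_{ij}$ replaces the factors of $i$ and $j$ by $tv(Y_iZ_j+Z_iY_j)/2$. Therefore
\begin{align}
\partial_{\Omega_i}\ln p=-\frac{tv}{\sqrt2}\,o_i,\qquad\partial_{J_{ij}}\ln p=\frac{tv}{2}\,o_io_j,
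\end{align}
and $\partial_{\gamma_i}\ln p=0$. Distinct products of the $o_i$ are orthonormal, so $\mathcal I$ is diagonal, with entries $t^2v^2/2$ and $t^2v^2/4$ per shot. Setting $t=1/\gamma$ proves the result.

\section{Summary and discussion}

We have determined the precision limit for the crosstalk between a dephasing qubit and its neighbors, over all adaptive prepare--wait--measure protocols without a quantum memory. It shows that the optimal mean variance on any $d$-regular graph lies between $4e^2\gamma^2/(\eta_dN)$ and $4e^2\gamma^2/N$, with $\eta_d=1+O(d^{-2})$. On bipartite processors the upper value is reached by ordinary Ramsey experiments with balanced spectator states. These reduce the number of shots needed for the couplings by a factor of two to three on common lattices, and by a factor that grows linearly with the degree in general.

Equation~(\ref{eq:star}) holds at each delay separately. For free evolution under independent and identical dephasing, it involves the noise only through the contrast $v$. Since our protocols give $t^2v^2/4$ per edge and $R_d\le d+1$, they stay within a factor $1+1/d$ of the limit at every delay, for any decay envelope.

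Several questions remain. The lower bound is exact for stars, but we have not located the optimum of an extended lattice within the remaining factor $\eta_d$. Our protocols are optimal locally around the reference values, and they assume ideal gates and readout and no relaxation of the spectators. The bounds do not cover general control or error correction during the delay. Finally, the protocols have not yet been tested on hardware. Algorithm~\ref{alg} is the natural first candidate, since it changes only the initial states of the spectators and the linear post-processing.

\appendix

\section{Proof of Eq.~(\ref{eq:hardcore})}
\label{app:hardcore}

Let $T$ be the maximum of $|\bra aS\ket b|$, where $S=\sum_jc_j\sigma_j$, $\sum_j|c_j|^2=1$, and $a,b$ are unit vectors with $k+1$ and $k$ qubits in $\ket+$. We must show that $T^2\le h_k$. Since $h_k\ge1$, we may assume $T>1$.

The $\sigma_j$ have nonnegative entries in the $X$ basis, so we may choose a maximizer with nonnegative components. Each of $a,b,c$ is optimal given the other two, hence
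\begin{align}
S\ket b=T\ket a,\quad S^\dagger\ket a=T\ket b,
\end{align}
and $\bra a\sigma_j\ket b=Tc_j$. Let $r_j=\bra aP_j\ket a$ and $r_j'=\bra bP_j\ket b$. Taking the matrix element of $[P_j,S]=c_j\sigma_j$ between $a$ and $b$ gives $r_j-r_j'=c_j^2$. Because $\sigma_j=P_j\sigma_j(1-P_j)$, the Cauchy--Schwarz inequality yields
\begin{align}
T^2c_j^2\le r_j(1-r_j')=r_j(1-r_j+c_j^2).
\end{align}
Thus $c_j^2\le\varphi(r_j)$, where
\begin{align}
\varphi(r)=\frac{r(1-r)}{T^2-r}=r+T^2-1-\frac{T^2(T^2-1)}{T^2-r}
\end{align}
is concave on $[0,1]$. The mean of the $r_j$ is $\bar r=(k+1)/d$. Summing over $j$ gives $1\le d\,\varphi(\bar r)$, that is, $T^2\le\bar r+d\bar r(1-\bar r)=h_k$.

\section{Proof of Eq.~(\ref{eq:etabound})}
\label{app:eta}

In this appendix, $\mathbb E$ averages over $k$ with the binomial weights $w_k$. Let $D=d+1$, $\kappa=q\bar q$, $\delta=k+1-Dq$, and
\begin{align}
W=(k+1)\bar q^2+(d-k)q^2=D\kappa-v\delta>0 .
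\end{align}
The identity $DW-(k+1)(d-k)=\delta^2$ turns Eq.~(\ref{eq:R}) into
\begin{align}
R_d=D-\mathbb E[\delta^2/W].
\end{align}
Hence $R_d\le d+1$. Since $\tau^2e^{2-2\tau}\le1$, this gives $\eta_d\le1+1/d$.

For the second bound, set $u=v^2/\kappa$ and $y=d-1+u$. We have $\delta=\xi-v$, where $\xi=k-(d-1)q$ has mean zero, $\mathbb E\xi^2=(d-1)\kappa$, and $\mathbb E\xi^3=-(d-1)\kappa v$. It follows that $\mathbb E\delta^2=\kappa y$ and $\mathbb E\delta^3=-\kappa v[4(d-1)+u]$. Therefore
\begin{align}
\mathbb E[\delta^2W]&=\kappa^2\big[Dy+4u(d-1)+u^2\big]\nonumber\\
&\le\kappa^2y\,(D+4u).
\end{align}
By the Cauchy--Schwarz inequality,
\begin{align}
\mathbb E\frac{\delta^2}{W}\ge\frac{(\mathbb E\delta^2)^2}{\mathbb E[\delta^2W]}\ge\frac{y}{D+4u}\ge1-\frac{2+3u}{D},
\end{align}
so that $R_d\le d+(2+3u)/(d+1)$. For $v=e^{-\tau}$, we have $u=2e^{-\tau}/\sinh\tau\le2e^{-\tau}/\tau$, and thus $\tau^2e^{2-2\tau}u\le2e^2\tau e^{-3\tau}\le2e/3$. Inserting this into Eq.~(\ref{eq:eta}) gives
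\begin{align}
\eta_d\le1+\frac{2+2e}{d(d+1)}<1+\frac{8}{d(d+1)} .
\end{align}

\end{document}
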